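\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{The number of large distances in a convex polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\sur}{\operatorname{sur}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os, Lov\'asz, and Vesztergombi conjectured in 1989 that the $k$ largest distances between the vertices of a convex $n$-gon occur at most $kn$ times altogether. The best published bound for general $k$, due to Mori\'c and Pritchard, is $(2k-1)n$. We prove the conjecture for every $k$ above an absolute constant and every $n$, and we show that in this range equality holds only for regular polygons of odd order. The main tool is a structure theorem, which places most of the repeated distances of a convex polygon between concentric circles.
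\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, and let $d_1>d_2>\cdots$ be the distances between its points. Write $m_{\le k}(P)$ for the number of pairs of points of $P$ at distance at least $d_k$. How large can this number be? The case $k=1$ is a classical theorem of Hopf and Pannwitz \cite{HP34}: the diameter occurs at most $n$ times.

Suppose that $P$ is in \emph{convex position}, that is, $P$ is the vertex set of a strictly convex polygon. In a regular polygon of odd order every distance occurs $n$ times, so $m_{\le k}(P)=kn$. Erd\H os, Lov\'asz, and Vesztergombi \cite{ELV89} conjectured that no convex polygon does better:
$$m_{\le k}(P)\le kn .$$
If $k$ is the total number of distances, this inequality reads $k\ge\lfloor n/2\rfloor$, which is Altman's theorem \cite{Al63}. Thus the conjecture extends both Altman's theorem and the convex case of the Hopf--Pannwitz theorem.

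Vesztergombi \cite{Ve85} proved the case $k=2$. Erd\H os, Lov\'asz, and Vesztergombi showed that the graph formed by the pairs at distance at least $d_k$ has a vertex of degree at most $3k-1$, and that $m_{\le k}(P)\le 3kn$. Mori\'c and Pritchard \cite{MP11} lowered the latter bound to $(2k-1)n$. By a computer search they also verified the conjecture for $k=3,4$ and large $n$.

Here we establish the conjecture for all but finitely many values of $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ with the following property. If $k\ge k_0$, and $P$ is a set of $n$ points in convex position that determines at least $k$ distances, then
$$m_{\le k}(P)\le kn.$$
Equality holds if and only if $n$ is odd and $P$ is the vertex set of a regular $n$-gon.
\end{theorem}

No relation between $n$ and $k$ is assumed. In particular, for $k\ge k_0$ the graph of the $k$ largest distances has a vertex of degree at most $2k$, which is best possible. We have not computed $k_0$, and our proof says nothing about $k<k_0$.

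Our starting point is the count of equal distances at a vertex, as in the work of Nivasch, Pach, Pinchasi, and Zerbib \cite{NPPZ13} on a different question, the number of distinct distances from a single vertex. Building on Moser \cite{Mo52} and Dumitrescu \cite{Du06}, they bound the number of equal distances seen from the vertices by cutting the polygon into caps, along which distances are monotone, and then counting over pairs of consecutive vertices. Our proof also uses monotone pieces, and counts over triples of nearly consecutive vertices. Since the distances to three vertices determine a point, the count now gives algebraic information: almost all of the relevant segments join concentric circles. We then compare the polygon locally with a regular one, to pass from this approximate statement to an exact bound.

Section~\ref{sec:old} recalls the earlier arguments and states the structure theorem. Section~\ref{sec:lemmas} contains four lemmas, from which the structure theorem is deduced in Section~\ref{sec:structure}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:last} discusses what remains open.

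\section{The arguments of Erd\H os, Lov\'asz, and Vesztergombi}\label{sec:old}

An \emph{arc} of a set in convex position is a set of consecutive vertices. For a finite set $V$ of positive numbers, let $G(P,V)$ be the graph on $P$ in which two points are adjacent if their distance belongs to $V$.

\begin{definition}
The graph $G(P,V)$ is \emph{upward closed} if any two points of $P$ at distance at least $\min V$ are adjacent.
\end{definition}

The graph $G(P,\{d_1,\ldots,d_k\})$ is upward closed, and it remains so when vertices are deleted. The following facts go back to \cite{Ve85,ELV89}; see also \cite{MP11}.

\begin{lemma}\label{lem:quad}
Let $P$ be in convex position, let $G(P,V)$ be upward closed, and let $|V|=k$. Suppose that $p,q,r,s$ are four vertices in cyclic order and that $pq$ and $rs$ are edges.
\begin{enumerate}
\item[(a)] At least one of $pr$ and $qs$ is an edge.
\item[(b)] There are fewer than $2k$ vertices between $q$ and $r$, or fewer than $2k$ between $s$ and $p$.
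\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $|pr|+|qs|>|pq|+|rs|$. For (b), suppose that there are at least $2k$ vertices on both sides. The quadrilateral $pqrs$ has an angle of at least $\pi/2$, say at $p$. Replacing $p$ by the next vertex toward $s$ makes the edge $pq$ strictly longer. We can repeat this step $2k$ times, but each of the two edges can grow at most $k-1$ times.
\end{proof}

Number the vertices cyclically as $x_1,\ldots,x_n$, and divide the edges $x_ix_j$ into $n$ classes according to $i+j \bmod n$. By part (b), each class has at most about $2k$ edges. This is how Mori\'c and Pritchard obtain $(2k-1)n$.

To remove the factor of two, we count at the vertices instead. Let $\mu(a,v)$ be the number of points of $P$ at distance $v$ from $a$. Define the \emph{surplus} and the \emph{deficit} of $a$ in $G(P,V)$ by
$$\sur(a)=\sum_{v\in V}\max\{\mu(a,v)-2,0\},\qquad \dfc(a)=\sum_{v\in V}\max\{2-\mu(a,v),0\},$$
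and extend both to sets of vertices by summation. If $|P|=n$, $|V|=k$, and the graph has $e$ edges, then
\begin{equation}\label{eq:balance}
2e=2kn+\sur(P)-\dfc(P).
\end{equation}
So we must show that the surplus never exceeds the deficit. The following structure theorem will control the surplus. It holds for an arbitrary set of distances.

\begin{theorem}\label{thm:structure}
For every $\varepsilon>0$ and every sufficiently large $N$ the following holds. Let $Q$ be a set of at most $N$ points in convex position, and let $|V|\le N$. Then there are a family $\cC$ of circles and a subgraph $H$ of $G(Q,V)$, without isolated vertices and missing at most $\varepsilon N^2$ edges, with these properties.
\begin{enumerate}
\item[(a)] Each vertex of $H$ lies on exactly one circle of $\cC$. The circles at the two ends of an edge of $H$ are concentric, and possibly equal. We call the unordered pair of their radii the \emph{type} of the edge.
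\item[(b)] Edges of $H$ of equal length have the same type. Thus every length that occurs in $H$ has a type.
\item[(c)] Let $C\in\cC$ have center $o$ and radius $r$, and let $z\ne o$ be any point. There are at most $\varepsilon N$ vertices $b$ of $H$ on $C$ such that the length $|zb|$ occurs in $H$ with a type other than $\{|zo|,r\}$.
\end{enumerate}
\end{theorem}

By (a) and (b), the neighbors in $H$ of a vertex $a$ at a given distance lie on one circle, whose center is not $a$. This gives:

\begin{corollary}\label{cor:surplus}
Each vertex has at most two edges of $H$ of each length. Hence the total surplus in $G(Q,V)$ is at most $2\varepsilon N^2$.
\end{corollary}

\section{Four lemmas on repeated distances}\label{sec:lemmas}

In this section and the next, $N$ is large, $Q$ is a set of at most $N$ points in convex position, and $|V|\le N$. The constants implied by $O(\cdot)$ and $\Omega(\cdot)$ in a conclusion depend only on the constants in the hypotheses.

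The first lemma supplies a substitute for caps.

\begin{lemma}\label{lem:lists}
Let $H$ be a subgraph of $G(Q,V)$ with at least $\varepsilon N^2$ edges. There is a set $B\subset Q$ of $\Omega(N)$ points such that each $b\in B$ has a list of $\Omega(N)$ neighbors in $H$, in counterclockwise order, whose distances from $b$ are strictly monotone.
\end{lemma}

\begin{proof}
Split $Q$ into $J=\lceil 16/\varepsilon\rceil$ arcs of nearly equal size, each with at most $2N/J$ points, and regard them as polygonal paths. For an arc $A$, let $\Theta(A)$ be the closed interval of unoriented directions swept by the tangent as it turns from the first side of $A$ to the last.

The corresponding intervals of oriented directions are disjoint, so a direction belongs to $\Theta(A)$ for at most two arcs $A$. If $\Theta(A)$ and $\Theta(A')$ meet, then one of them contains the initial direction of the other. Hence this happens for at most $J$ pairs of distinct arcs. At most $6N^2/J\le\varepsilon N^2/2$ edges lie inside an arc or between such a pair. So there are arcs $A,A'$ with $\Theta(A)\cap\Theta(A')=\emptyset$ that are joined by $\Omega(N^2)$ edges of $H$.

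Partition the circle of directions into intervals $I\supset\Theta(A)$ and $I'\supset\Theta(A')$. By symmetry, we may assume that at least half of these edges have their normal direction in $I'$. Fix $b\in A'$. As a point $a$ moves along $A$, the line $ab$ turns monotonically through an angle smaller than $\pi$. Therefore the positions for which the normal direction of $ab$ lies in $I'$ form at most two subpaths. On each subpath the tangent is never perpendicular to $ab$, even while it turns at a vertex, so $|ab|$ is strictly monotone.

For each $b$, list its neighbors on the subpath that contains more of them. The lists have total length $\Omega(N^2)$, and the lemma follows.
\end{proof}

Next we count consecutive triples in these lists. The argument resembles the count over consecutive pairs in \cite{NPPZ13} and is modeled on that in the work of Solymosi \cite{So05}.

\begin{lemma}\label{lem:triples}
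Let $H$ and $B$ be as in Lemma~\ref{lem:lists}, and let $B'\subset B$ have $\Omega(N)$ points. There are a point $a_0\in Q$ and $\Omega(N)$ distinct points $a\in Q$, each with an affine bijection $\varphi_a$ of the plane and a set $B_a\subset B'$ of $\Omega(N)$ points, such that for every $b\in B_a$:
$$\varphi_a(b)\in B',\qquad \varphi_a(b)\text{ is adjacent to $a$ in $H$},\qquad |\varphi_a(b)-a|=|b-a_0|.$$
\end{lemma}

\begin{proof}
Write $V=\{v_1<v_2<\cdots\}$. Consider three consecutive members $a,a',a''$ of the list of a point $b\in B'$, and let $v_t,v_{t+i},v_{t+j}$ be their distances from $b$. By monotonicity, $|i|<|j|$, and the values $|j|$ sum to at most $2N$ over the triples of one list. The numbers of steps from $a$ to $a''$ along $Q$ also sum to at most $2N$. So for a suitable $S=O(1)$, both quantities are at most $S$ for at least half of the triples of each list.

Keep only such triples, and fix the most common value of $(i,j)$. We are left with $\Omega(N^2)$ pairs $(T,b)$, in which $T=(a,a',a'')$ ranges over at most $S^2N$ triples. Let $Y_T$ be the set of indices $t$ that occur with $T$. The points of $T$ are not collinear, so $T$ and $t$ determine $b$, and therefore $\sum_T|Y_T|=\Omega(N^2)$. By the Cauchy--Schwarz inequality,
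$$\sum_{T,T'}|Y_T\cap Y_{T'}|=\Omega(N^3).$$
Hence there is a triple $T_0$, with first point $a_0$, such that $|Y_T\cap Y_{T_0}|=\Omega(N)$ for $\Omega(N)$ triples $T$. A point is the first point of at most $S^2$ triples, so we may assume that these triples have distinct first points.

For $T=(a,a',a'')$, the map
$$\Lambda_T(x)=\bigl(|x-a'|^2-|x-a|^2,\ |x-a''|^2-|x-a|^2\bigr)$$
is an affine bijection. Put $\varphi_a=\Lambda_T^{-1}\circ\Lambda_{T_0}$. Each $t\in Y_T\cap Y_{T_0}$ gives points $b,\tilde b\in B'$ such that the distances from $b$ to $T_0$ equal those from $\tilde b$ to $T$. Then $\varphi_a(b)=\tilde b$, and we let $B_a$ consist of these points $b$.
\end{proof}

The third lemma deals with the possibility that the maps $\varphi_a$ are isometries. It is a variant of Elekes's theorem on rich lines in grids \cite{El97}. We derive it from the following bound of Petridis, Roche-Newton, Rudnev, and Warren \cite[Theorem 2.1]{PRRW22}. Let $F$ be a finite set of maps $\zeta\mapsto w\zeta+z$ of $\mathbb C$ with $w\neq0$, viewed as points $(w,z)\in\mathbb C^2$. If at most $m$ of them have the same $w$, and at most $M$ lie on a complex line, then
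\begin{equation}\label{eq:energy}
\#\{(f_1,f_2,f_3,f_4)\in F^4: f_1^{-1}f_2=f_3^{-1}f_4\}=O\bigl(m^{1/2}|F|^{5/2}+M|F|^2\bigr).
\end{equation}

\begin{lemma}\label{lem:isometries}
Let $B\subset Q$. If there are $\Omega(N)$ isometries, each of which maps $\Omega(N)$ points of $B$ into $B$, then $\Omega(N)$ points of $B$ lie on a circle.
\end{lemma}

\begin{proof}
We may assume that there are at most $N$ isometries and that they all act on orientation in the same way. Taking $B_1$ to be $B$ or its mirror image, we can regard them as orientation-preserving maps, each sending $\Omega(N)$ points of $B_1$ into $B$.

Call an ordered pair $(z,z+w)$ of distinct points of $B_1$, or of $B$, \emph{short} if the second point is at most $S$ steps counterclockwise from the first. Identify this pair with the map $\zeta\mapsto w\zeta+z$. Each of the two sets has at most $SN$ short pairs.

Each of our isometries $g$ sends consecutive points of $B_1\cap g^{-1}(B)$ to consecutive points of $g(B_1)\cap B$. Each of these subsets has at most $N/S$ gaps of more than $S$ steps. So, for a suitable $S=O(1)$, the map $g$ sends $\Omega(N)$ short pairs to short pairs. A couple $(f,gf)$ of short pairs determines $g$, so there are $\Omega(N^2)$ such couples.

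Let $F_{1,\ell}$ and $F_\ell$ be the sets of short pairs of length $|w|=\ell$ in $B_1$ and in $B$, and let $c_\ell\le|F_{1,\ell}||F_\ell|$ be the number of couples of this length. Since $\sum_\ell\sqrt{c_\ell}\le SN$, some $c_\ell$ is $\Omega(N^2)$. Fix this $\ell$. By Cauchy--Schwarz, there are $\Omega(N^3)$ ordered pairs of couples $(f,gf)$, $(\tilde f,g\tilde f)$ of length $\ell$ with a common $g$. For these we have $f^{-1}\tilde f=(gf)^{-1}(g\tilde f)$.

Let $\rho_1(h)$ and $\rho(h)$ count the representations $h=f^{-1}\tilde f$ in $F_{1,\ell}$ and in $F_\ell$. We have shown that $\sum_h\rho_1(h)\rho(h)=\Omega(N^3)$. As $\sum_h\rho_1(h)^2\le|F_{1,\ell}|^3=O(N^3)$, it follows that $\sum_h\rho(h)^2=\Omega(N^3)$.

A strictly convex polygon has no three parallel chords of equal length, so (\ref{eq:energy}) applies to $F_\ell$ with $m=2$. Hence $\Omega(N)$ elements of $F_\ell$ lie on a line $z=\alpha w+\beta$. Each $z$ occurs in at most $S$ of them. Thus $\alpha\ne0$, and $\Omega(N)$ points of $B$ satisfy $|z-\beta|=|\alpha|\ell$.
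\end{proof}

The last lemma will show that two different types rarely produce the same distance. For $r,r'>0$ and $\theta\in[0,\pi]$, put
$$D_{r,r'}(\theta)=(r^2+r'^2-2rr'\cos\theta)^{1/2}.$$
Call a set $X\subset[0,\pi]$ \emph{$\delta$-additive} if there are sets $Y,Z\subset\mathbb R/2\pi\mathbb Z$, each of size at most $2N$, such that for every $x\in X$ we have $x+y\in Z$ for at least $\delta N$ elements $y\in Y$.

The proof follows Elekes, Nathanson, and Ruzsa \cite{ENR00}. It uses Sz\'ekely's incidence bound \cite{Sz97}: given $u$ points and $u'$ simple curves in the plane, such that any two curves share at most two points and any two points lie on at most two curves, the number of incidences is $O((uu')^{2/3}+u+u')$.

\begin{lemma}\label{lem:types}
If $\{r,r'\}\ne\{s,s'\}$ and the sets $X,X'$ are $\delta$-additive, then
$$|D_{r,r'}(X)\cap D_{s,s'}(X')|=O(N^{2/3}).$$
\end{lemma}

\begin{proof}
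Let $\Gamma\subset[0,\pi]^2$ be the set where $D_{r,r'}(\theta)=D_{s,s'}(\theta')$. Unless it has at most one point, it is the graph of a continuous increasing function on a closed interval. Its equation is
$$p\cos\theta-q\cos\theta'=\kappa,\qquad p=2rr',\quad q=2ss',\quad \kappa=r^2+r'^2-s^2-s'^2 .$$
We cannot have both $p=q$ and $\kappa=0$, because $\{r,r'\}\ne\{s,s'\}$.

We claim that a nonzero vector is a difference of two points of $\Gamma$ in at most two ways. By monotonicity, it is enough to consider vectors $(2\tau,2\tau')$ with $0<\tau,\tau'<\pi/2$. Let $(\theta,\theta')$ be the midpoint of the two points. Adding and subtracting their equations, and writing $u=\cos\theta$ and $u'=\cos\theta'$, we get
$$(p\cos\tau)\,u-(q\cos\tau')\,u'=\kappa,\qquad (p\sin\tau)^2(1-u^2)=(q\sin\tau')^2(1-u'^2).$$
The first equation defines a line of positive slope. The second defines a hyperbola, unless $p\sin\tau=q\sin\tau'$, in which case it defines the lines $u'=\pm u$. If the first line were $u'=u$, we would also have $\kappa=0$ and $p\cos\tau=q\cos\tau'$, and hence $p=q$. So there are at most two solutions, as claimed.

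Let $Y,Z$ and $Y',Z'$ be the sets given by additivity. Lift $Y,Y'$ to $[0,2\pi)$, and take all lifts of $Z,Z'$ to $[0,3\pi)$. By the claim, Sz\'ekely's bound applies to the $O(N^2)$ points of $Z\times Z'$ and the $O(N^2)$ curves $\Gamma+(y,y')$ with $(y,y')\in Y\times Y'$. So they have $O(N^{8/3})$ incidences. Each point of $\Gamma\cap(X\times X')$ gives at least $\delta^2N^2$ incidences, and different points give different ones.
\end{proof}

\section{Proof of the structure theorem}\label{sec:structure}

\begin{proposition}\label{prop:sheet}
If a subgraph $H$ of $G(Q,V)$ has at least $\varepsilon N^2$ edges, then there are two concentric circles, possibly equal, that are joined by $\Omega(N^2)$ edges of $H$.
\end{proposition}

\begin{proof}
Take $B$ from Lemma~\ref{lem:lists}. We apply Lemma~\ref{lem:triples} twice. Each time we consider the polynomials
$$q_a(x)=|\varphi_a(x)-a|^2-|x-a_0|^2 .$$
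The polynomial $q_a$ has degree at most two and vanishes on $B_a$. If it vanishes identically, then $\varphi_a$ is an isometry with $\varphi_a(a_0)=a$. In particular, different points $a$ give different isometries.

First take $B'=B$. If some $q_a$ is not identically zero, then its zero set contains $\Omega(N)$ points of $B$ with no three collinear, so it is a nondegenerate conic. Otherwise Lemma~\ref{lem:isometries} applies. In both cases, $\Omega(N)$ points of $B$ lie on a nondegenerate conic $\Gamma$.

Now take $B'=B\cap\Gamma$. Five points determine $\Gamma$, so each of the new maps satisfies $\varphi_a(\Gamma)=\Gamma$, and $q_a$ is a constant multiple of the equation of $\Gamma$. We show that $q_a\equiv0$.

Suppose that $\Gamma$ is an ellipse or a hyperbola. Move its center to the origin, so that its equation is $x^{T}Lx=1$ for an invertible symmetric matrix $L$. Then $\varphi_a$ is linear, and its matrix $\Phi$ satisfies $\Phi^TL\Phi=L$. Comparing quadratic terms in $q_a=\lambda(x^TLx-1)$ gives $\Phi^T\Phi=I+\lambda L$. Therefore
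$$\Phi^{-1}L^{-1}\Phi=L^{-1}\Phi^T\Phi=L^{-1}+\lambda I .$$
Taking traces, we obtain $\lambda=0$.

Suppose that $\Gamma$ is a parabola. After a similarity it consists of the points $(u,u^2)$, and $\varphi_a$ acts on it by $u\mapsto su+t$. The coefficients of $u^4$ and $u^3$ in $q_a(u,u^2)$ are $s^4-1$ and $4s^3t$, so $s=\pm1$ and $t=0$. Thus $\varphi_a$ is an isometry and $q_a$ has degree at most one. Since $q_a$ vanishes on $\Gamma$, it is zero.

Hence the maps $\varphi_a$ are $\Omega(N)$ distinct symmetries of $\Gamma$, and $\Gamma$ must be a circle. (Symmetries single out the circle in a similar way in the work of Pach and de Zeeuw \cite{PZ17}.) The $\Omega(N)$ points $a=\varphi_a(a_0)$ lie on a circle concentric with $\Gamma$, and each of them has $\Omega(N)$ neighbors in $H$ on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Apply Proposition~\ref{prop:sheet} repeatedly, each time to the edges that are not yet covered. We obtain at most $M=O(1)$ pairs of concentric circles that cover all but $\varepsilon N^2/2$ edges of $G(Q,V)$. Let $\cC$ consist of these circles. The set of all edges of $G(Q,V)$ that join the circles of one pair is called a \emph{sheet}, and its type is the pair of radii. A sheet has at most $2N$ edges of each length.

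Put $\delta=\varepsilon/(8M)$. A length, or a vertex, is \emph{frequent} in a sheet if it belongs to at least $\delta N$ edges of that sheet.

The central angles of the frequent lengths of a sheet form a $\delta/2$-additive set. Indeed, let $Y=Z$ be the set of polar angles of the points of $Q$ on its two circles. An edge with central angle $\theta$ gives an element $y\in Y$ with $y+\theta\in Y$, and each $y$ arises from at most two such edges. By Lemma~\ref{lem:types}, only $O(N^{2/3})$ lengths are frequent in two sheets of different types.

Let $H$ consist of the edges that belong to a sheet in which their length and both of their endpoints are frequent, with two exceptions. We omit the edges with an endpoint on two circles of $\cC$, and those whose length is frequent in two sheets of different types. The number of missing edges is at most
$$\varepsilon N^2/2+2M\delta N^2+O(N)+O(N^{5/3})\le\varepsilon N^2 .$$
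Properties (a) and (b) hold by construction.

For (c), measure polar angles about $o$ from the ray $oz$, and fix a sheet that has $C$ as one of its circles. Let $X'$ be the set of angles $\angle zob\in[0,\pi]$, where $b\in C$ is frequent in this sheet. Let $Y$ consist of the angles $\pm\theta$, where $\theta$ is the central angle of an edge of the sheet. Let $Z$ consist of the polar angles of the points of $Q$ on the two circles, together with their negatives. If $x=\angle zob$, then the edges of the sheet at $b$ give distinct elements $y\in Y$ with $x+y\in Z$. So $X'$ is $\delta$-additive.

We have $|zb|=D_{|zo|,r}(\angle zob)$. By Lemma~\ref{lem:types}, only $O(N^{2/3})$ of these distances are frequent lengths in sheets of a type other than $\{|zo|,r\}$. Each of them is attained by at most two points of $C$. Every vertex of $H$ on $C$ is frequent in some sheet, so summing over the sheets proves (c).
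\end{proof}

\section{Proof of the main result}\label{sec:main}

In the next two statements, $k$ is sufficiently large, $P$ is in convex position, and $G=G(P,V)$ is an upward closed graph with $|V|=k$ and \emph{minimum degree at least $k$}. Let $U_j(x)$ be the set of vertices at graph distance at most $j$ from $x$.

\begin{lemma}\label{lem:balls}
There is an absolute constant $K\ge10$ such that $|U_{21}(x)|\le Kk$ for every vertex $x$.
\end{lemma}

\begin{proof}
Fix a positive integer $s$. If $S\subset P$ has at most $sk$ points, then fewer than $(2s+1)k$ vertices have all their neighbors in $S$. Otherwise, let $T$ consist of exactly $(2s+1)k$ such vertices. In $G(S\cup T,V)$, the degrees of the vertices of $S$ sum to at least $(2s+1)k^2$, so their surplus is at least $k^2$. For large $k$, this contradicts Corollary~\ref{cor:surplus} with $N=(3s+1)k$.

Now let $W$ be an arc with at most $sk$ vertices. Let $b_1$ and $b_2$ be the first and the last neighbor of $W$ on the complementary arc, if there are any, and let $w_1,w_2\in W$ be adjacent to them, respectively. Consider a vertex $b$ between $b_1$ and $b_2$ that is separated from each of them by at least $2k$ vertices, and let $a\notin W$ be a neighbor of $b$.

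If $a$ comes after $b$ on the complementary arc, apply Lemma~\ref{lem:quad}(b) to the edges $w_1b_1$ and $ba$. If $a$ comes before $b$, apply it to $ab$ and $b_2w_2$. In both cases $a$ is within $2k$ steps of $W$. So all neighbors of $b$ lie in a fixed set of at most $(s+4)k$ vertices, and there are fewer than $(2s+9)k$ such vertices $b$.

Thus the neighbors of $W$ outside $W$ lie in an arc with at most $(2s+14)k$ vertices. By induction, for $j\le21$ the set $U_j(x)$ is covered by $2^j$ arcs with $O(k)$ vertices each.
\end{proof}

We now show that a vertex can have a surplus only if there is a large deficit near it.

\begin{proposition}\label{prop:stable}
There is an absolute constant $\eta>0$ such that, whenever $\dfc(U_{10}(x))\le\eta k^2$, there are concentric circles $C$ and $C^*$, possibly equal, with the following properties. The vertex $x$ lies on $C$, and every neighbor of $x$ lies on $C^*$ and has at least three neighbors on $C$. In particular, $\sur(x)=0$.
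\end{proposition}

\begin{proof}
Write $U_j=U_j(x)$, and put
$$\gamma=\frac1{10K}\le\frac1{100},\qquad \eta=\frac{\gamma^2}2,\qquad m=\lceil4\gamma k\rceil .$$
Apply Theorem~\ref{thm:structure} to $Q=U_{11}$, with $N=Kk$ and $\varepsilon=\gamma^2/(4K^2)$. Adjacency will refer to $G$ unless $H$ is mentioned.

Call a vertex of $U_{10}$ \emph{full} if its degree in $H$ is at least $(2-\gamma)k$. All degrees in $H$ are at most $2k$, and
$$\sum_{a\in U_{10}}\bigl(2k-\deg_H(a)\bigr)\le\eta k^2+2\varepsilon N^2=\gamma^2k^2 .$$
So at most $\gamma k$ vertices of $U_{10}$ are not full.

\medskip\noindent{\bf Step 1: The two circles.}
A full vertex has an edge of $H$ of every length in $V$, with at most $\gamma k/2$ exceptions. If two full vertices lie on circles of $\cC$ with different radii $r,r'$, then at least $(1-\gamma)k$ lengths occur at both, and these have type $\{r,r'\}$. Otherwise all full vertices have the same radius $r$. A full vertex of $U_1$ has at least $(2-2\gamma)k$ full neighbors in $H$, so in this case at least $(1-\gamma)k$ lengths have type $\{r,r\}$.

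In both cases, one type $\{r,r'\}$ is shared by at least $(1-\gamma)k$ lengths, which we call the \emph{main} lengths. If $C\in\cC$ contains a full vertex, then its radius is $r$ or $r'$. Let $C^*$ be the concentric circle such that the two radii form the pair $\{r,r'\}$. We record two facts.
\begin{enumerate}
\item[(F1)] For all but at most $2\gamma k$ lengths in $V$, a full vertex on $C$ has two neighbors in $H$ on $C^*$ at that distance. In particular, $C^*\in\cC$.
\item[(F2)] If a vertex $z$, other than the center of $C$, is adjacent to $m$ full vertices on $C$, then $z\in C^*$.
\end{enumerate}
Fact (F1) is immediate from the definitions. In (F2), at most $2\gamma k$ of the $m$ edges have a length that is not main. So more than $\varepsilon N$ of them have a main length, and Theorem~\ref{thm:structure}(c) gives $z\in C^*$.

By (F1), each circle $C^*$ contains more than $k$ vertices of $H$. So the full vertices lie on at most $K$ circles of $\cC$. Since $x$ has at least $(1-\gamma)k$ full neighbors, one of these circles contains at least $m$ of them. From now on we denote this circle by $C^*$, its partner by $C$, and their center by $o$. Facts (F1) and (F2) hold with $C$ and $C^*$ in either order.

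\medskip\noindent{\bf Step 2: The center lies inside the polygon.}
Suppose that $o$ is not an interior point of the convex hull of $P$. Then we may assume that all polar angles about $o$ lie in $[0,\pi]$. The two neighbors in (F1) are mirror images. So a full vertex on either circle has at least $(1-2\gamma)k$ neighbors on the other circle with a greater polar angle.

Take a full neighbor $a\in C^*$ of $x$. Let $b$ be the full neighbor of $a$ on $C$ with the greatest polar angle, and let $a'\in C^*$ be a full neighbor of $b$ with a greater polar angle. Then $a'$ has at least $(1-2\gamma)k$ neighbors on $C$ with still greater polar angles. These are farther from $a$ than $b$ is, so they are adjacent to $a$. One of them is full, contrary to the choice of $b$.

Thus $o$ is an interior point. In particular, the vertices have distinct polar angles, which give their cyclic order, and $o$ is not a vertex. By (F2), $x\in C$.

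Fix a neighbor $z$ of $x$. By (F2), it remains to prove that $z$ has at least $m$ full neighbors on $C$. Choose polar angles so that $x$ has angle $0$ and $z$ has angle $\sigma+\pi$, where $0\le\sigma<\pi$.

\medskip\noindent{\bf Step 3: The two circles advance at the same rate.}
Let $\cA$ be the set of real numbers $\alpha$ such that the point of $C$ with polar angle $\alpha$ is a vertex. Let $\cB$ be the set of real numbers $\beta$ such that the point of $C^*$ with polar angle $\beta+\pi$ is a vertex. We use elements of $\cA$ and $\cB$ as names for the corresponding vertices.

For $|\alpha-\beta|\le\pi$, the distance between these vertices is a strictly decreasing function of $|\alpha-\beta|$. As $G$ is upward closed, there is a $\psi$ such that they are adjacent if and only if $|\alpha-\beta|\le\psi$. Distinct vertices have distinct polar angles, so we can take $\psi<\pi$. The next two facts also hold with $\cA$ and $\cB$ interchanged.
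\begin{enumerate}
\item[(F3)] For $\alpha\in\cA$, each of the intervals $[\alpha-\psi,\alpha]$ and $[\alpha,\alpha+\psi]$ contains at most $k$ elements of $\cB$. If $\alpha$ is full and belongs to $U_9$, then each contains at least $(1-3\gamma)k$ full elements of $\cB$.
\item[(F4)] Let $\alpha\in\cA$ and $\beta\in\cB$ satisfy $|\alpha-\beta|\le\psi$, where $\beta$ is full and belongs to $U_9$. If the closed interval between them contains $j$ elements of $\cB$, then it contains at least $j-3\gamma k$ full elements of $\cA$.
\end{enumerate}
In (F3), the upper bound holds because the distances from $\alpha$ are distinct, and the lower bound follows from (F1). In (F4), the $j$ elements show that at least $j$ lengths in $V$ are greater than or equal to the length of the edge $\alpha\beta$. By (F1), all but $2\gamma k$ of these lengths are distances from $\beta$ to elements of $\cA$ in the interval. At most $\gamma k$ of those elements are not full.

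Let $\xi_0\in\cB\cap[-\psi,\psi]$ be a full neighbor of $x$. For $j=0,\ldots,4$, let $\xi_{j+1}$ be the largest full element in $[\xi_j,\xi_j+\psi]$, taken alternately from $\cA$ and from $\cB$. Define $\xi_{-1},\ldots,\xi_{-4}$ in the same way, moving to the left. Then $\xi_j\in U_{|j|+1}$.

By (F3) and (F4), each interval $[\xi_j,\xi_{j+1}]$ contains at least $(1-6\gamma)k\ge0.9k$ full elements of each of $\cA$ and $\cB$. Since $[-\psi,\psi]$ contains at most $2k$ elements of $\cB$, we get
$$\xi_{-4}<-\psi\qquad\text{and}\qquad\xi_4>\psi .$$
Moreover, every element of $\cA$ or $\cB$ in $[\xi_{-4},\xi_5]$ is adjacent to some $\xi_j$, and so belongs to $U_7$.

\medskip\noindent{\bf Step 4: Locating $z$.}
There are two cases.

\smallskip\noindent{\bf Case 1: $\sigma>\xi_4$.}
Since $\psi<\xi_4<\pi$, the vertex $\xi_4$ is not adjacent to $x$. For every $\alpha\in\cA\cap[\xi_4-\psi,\xi_4]$, the vertices $x,\alpha,\xi_4,z$ are in cyclic order, and $zx$ and $\alpha\xi_4$ are edges. By Lemma~\ref{lem:quad}(a), $\alpha$ is adjacent to $z$. By (F3), at least $m$ of these vertices $\alpha$ are full, as required.

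\smallskip\noindent{\bf Case 2: $\sigma\le\xi_4$.}
Let $A^+$ consist of the first $m$ full elements of $\cA$ greater than $\sigma$, and let $\alpha$ be the last of them. Then $\alpha\le\xi_5$, so $\alpha\in U_7$.

We claim that $[\alpha-\psi,\sigma)$ contains a set $B^-$ of $m$ full elements of $\cB$. If not, then by (F3) at least $k/2$ full elements of $\cB$ lie in $[\alpha-\psi,\alpha]\cap[\sigma,\alpha]$. Let $\beta$ be the smallest of them. By (F4), the interval $[\beta,\alpha]$ contains at least $k/2-3\gamma k>m+1$ full elements of $\cA$. This contradicts the choice of $\alpha$, and proves the claim.

Every element of $A^+$ is within $\psi$ of every element of $B^-$. Interchanging $\cA$ and $\cB$, we likewise find sets $B^+\subset\cB\cap(\sigma,\infty)$ and $A^-\subset\cA\cap(-\infty,\sigma)$, of $m$ full elements each, such that every element of $B^+$ is within $\psi$ of every element of $A^-$.

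Suppose that $z$ has fewer than $m$ full neighbors on $C$. Then there are $\alpha^+\in A^+$ and $\alpha^-\in A^-$ that are not adjacent to $z$. Let $q$ be any neighbor of $z$.

If the polar angle of $q$ lies in $(\sigma-\pi,\sigma]$, then $q,\alpha^+,\beta,z$ are in cyclic order for every $\beta\in B^-$. By Lemma~\ref{lem:quad}(a), $q$ is adjacent to all of $B^-$. If the polar angle lies in $[\sigma,\sigma+\pi)$, then $z,\beta,\alpha^-,q$ are in cyclic order for every $\beta\in B^+$, and $q$ is adjacent to all of $B^+$. Either way, (F2) gives $q\in C$.

So all neighbors of $z$ lie on $C$. At least $(1-\gamma)k\ge m$ of them are full, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V=\{d_1,\ldots,d_k\}$, and suppose that $G(P,V)$ has at least $kn$ edges. Delete vertices of degree less than $k$, one at a time. Each deletion strictly increases the number of edges minus $k$ times the number of vertices. So the process ends with a nonempty set $P'$ such that $G=G(P',V)$ is upward closed, has minimum degree at least $k$, and has at least $k|P'|$ edges. If any vertex was deleted, then $G$ has more than $k|P'|$ edges. By (\ref{eq:balance}), $\sur(P')\ge\dfc(P')$ in $G$.

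Suppose that the set $X$ of vertices with positive surplus in $G$ is nonempty. Choose a maximal set $x_1,\ldots,x_p\in X$ with pairwise graph distances greater than $20$. The sets $U_{10}(x_i)$ are disjoint, so Proposition~\ref{prop:stable} gives
$$\dfc(P')>p\,\eta k^2 .$$
On the other hand, the sets $U_{20}(x_i)$ cover $X$. By Lemma~\ref{lem:balls}, we can apply Corollary~\ref{cor:surplus} to $Q=U_{21}(x_i)$ with $N=Kk$ and $\varepsilon=\eta/(4K^2)$. This gives $\sur(U_{20}(x_i))\le\eta k^2/2$, and hence
$$\sur(P')\le p\,\eta k^2/2,$$
a contradiction.

Therefore $\sur(P')=\dfc(P')=0$, and $G$ has exactly $k|P'|$ edges. It follows that $P'=P$ and $m_{\le k}(P)=kn$. This proves the inequality. It also shows that, when equality holds, every vertex has exactly two neighbors at each of the distances $d_1,\ldots,d_k$.

Assume now that equality holds. The diameters of $P$ form a $2$-regular graph, and any two of them without a common endpoint cross. If $a'a$, $ab$, $bb'$ are consecutive edges of a cycle of length $\ell\ge4$ in this graph, then $a'$ and $b'$ lie on the same side of $ab$, and the other $\ell-3$ edges cross $ab$. So every cycle is odd. The edges of a second cycle would all cross one fixed edge of the first, making the second cycle even. Hence the diameters form a single odd cycle through all $n$ vertices.

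Proposition~\ref{prop:stable} applies at every vertex $x$. It shows that the neighbors of $x$ lie on a circle $\Gamma(x)$, and that $\Gamma(z)$ is the same circle for all neighbors $z$ of $x$. Going around the odd cycle two steps at a time, we see that all the circles $\Gamma(x)$ coincide. Thus $P$ lies on a circle, and the cycle of diameters is an orbit of a rotation. So $P$ is a regular polygon of odd order. Conversely, in such a polygon every distance occurs $n$ times.
\end{proof}

\section{Concluding remarks}\label{sec:last}

\paragraph{Small values of $k$.} The constant $k_0$ enters through the repeated use of Proposition~\ref{prop:sheet}, and the value given by our proof would be far too large to meet the computer search of \cite{MP11}. The conjecture of Erd\H os, Lov\'asz, and Vesztergombi therefore remains open for $5\le k<k_0$, and for $k=3,4$ when $n$ is small. Our argument needs many equal distances to force circles to appear, so these cases seem to call for a different method.

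\paragraph{Arbitrary sets of distances.} The fact that the distances are the largest ones was used only through upward closure. By Corollary~\ref{cor:surplus} and (\ref{eq:balance}), any $k=O(n)$ distances occur at most $kn+o(n^2)$ times in a convex $n$-gon. This says nothing when $k$ is much smaller than $n$, and for $k=1$ a single distance can occur $2n-7$ times \cite{EH91}.

\begin{problem}
How slowly can $k=k(n)$ grow if any $k$ distances are to occur at most $(1+o(1))kn$ times in every convex $n$-gon?
\end{problem}

\end{document}
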